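# Overlapping patches without trimming: stability and optimal convergence of an overset isogeometric method for the Stokes problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze a discretization of the Stokes problem on a stack of overlapping patches that communicate only by interpolation of point values, as in the overset (Chimera) method. No element is trimmed, no meshes are intersected, and there is no penalty or stabilization term. We prove that the discrete problem is uniquely solvable, and quasi-optimal in a weighted energy norm, as soon as the overlap is a fixed number of elements wide. Optimal convergence rates for velocity and pressure follow. The result holds in two and three dimensions, for every degree, on Lipschitz domains, and for Lipschitz interfaces that may cross or touch one another and the boundary at any angle. The only discrete inf-sup condition needed is the classical one on an untrimmed patch.

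**Keywords:** overlapping patches, Chimera method, Stokes problem, isogeometric analysis, a priori error estimates.

## 1. Introduction

Isogeometric analysis [1] discretizes partial differential equations with the splines used in computer-aided design. A single tensor-product patch can only describe a deformed box, and conforming multipatch decompositions of solids are hard to produce. It is much easier to cover a domain with patches that overlap.

Wei, Puppi, Antolin and Buffa [2] solve the Stokes problem on such a stack of patches. They trim away the hidden parts, couple the visible parts by Nitsche's method, and stabilize the small cut elements. Their analysis assumes an inf-sup condition on each trimmed part, and they single out the need for robust algorithms as the obstacle in three dimensions. The multimesh method [3] and skeleton-stabilized cut splines [4] stabilize differently, but they too integrate over cut elements.

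The overset, or Chimera, method [5, 6] avoids cutting altogether. Each patch keeps whole elements and its own equations, and the unknowns along its artificial boundary are interpolated from other patches. The method has long been used for incompressible flow [7, 8], and an isogeometric version was proposed in [9]. Its theory is much thinner than its practice, particularly when the overlap shrinks with the mesh size $h$:

- The analyses in [10, 11] concern scalar equations and rely on a discrete maximum principle, which high-order elements and the Stokes system lack.
- The analysis of $O(h)$ overlaps in [6] is one-dimensional.
- Mortar [12], variational Chimera [13] and partition of unity methods [14, 15] admit energy estimates, but their formulations integrate products of functions from different meshes.

In this paper we prove that coupling by interpolation suffices. Let $\delta$ measure the overlap, and use Taylor–Hood elements of pressure degree $k$. There is a constant $L$ such that, whenever $Lh\le\delta\le 1/L$, the overset system is uniquely solvable and, for smooth solutions,
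$$\|u-\bar u_h\|_{H^1(\Omega)}+\|p-\bar p_h\|_{L^2(\Omega)}\le Ch^{k+1}.$$
The constants do not depend on the relative position of meshes and interfaces. To our knowledge, no such result was available for high-order elements with $O(h)$ overlap in general geometry, even for the Poisson equation.

The proof has to overcome three difficulties. A thin overlap behaves like a squeezed film and amplifies velocity mismatches, so we also interpolate the pressure, over a wider band. There is no maximum principle at junctions of several patches, so we choose donors according to the order of the stack, which makes the local problem triangular. Finally, interpolation is not conservative and leaves a force concentrated along the interfaces. We control this force by singular integral estimates on Lipschitz graphs. The blow-up argument is in the spirit of Avellaneda and Lin [16], and the cut-off and duality arguments descend from the local error analyses in [17, 18, 19].

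Section 2 states the model problem and Section 3 describes the patches and their spaces. Section 4 introduces and analyzes the method. Section 5 gives two explicit examples, and Section 6 concludes. The proof of local stability is in the Appendix.

## 2. Notation and model problem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain. Functions on $\Omega$ are extended by zero. We write $\|\cdot\|_G$ for the $L^2(G)$ norm, $\|\cdot\|=\|\cdot\|_\Omega$, and $\|\phi\|_\omega^2=\int_\Omega\omega|\phi|^2$ for a weight $\omega$. We fix $\alpha=1/4$ and denote the Slobodeckij seminorm of $H^\alpha(G)$ by $|\cdot|_{\alpha,G}$.

The constants hidden in $\lesssim$ and $\approx$ depend only on $\Omega$, the number of patches, the degree, and the uniform constants in Assumptions 1 and 2 and in the cut-offs of Section 4.1.

Capital letters denote velocity–pressure pairs. For $U=(u,p)$ and $V=(v,q)$, put
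$$\Lambda V=(\nabla v,q),\qquad a(U,V)=\int \nabla u:\nabla v-p\operatorname{div}v-q\operatorname{div}u .$$
Given $f\in H^{-1}(\Omega)^d$ and $g\in L^2_0(\Omega)$, we seek $U\in H^1_0(\Omega)^d\times L_0^2(\Omega)$ with
$$a(U,V)=F(V):=\langle f,v\rangle-\int gq\qquad\forall\,V\in H^1_0(\Omega)^d\times L^2(\Omega).\tag{1}$$
Thus $-\Delta u+\nabla p=f$ and $\operatorname{div}u=g$. Nonzero boundary velocities reduce to this case by lifting.

We use three known facts. In them, $\mu$ is any measure with
$$\mu(B(x,r))\lesssim r^{d-1}\qquad\text{for all }x,\ r.\tag{2}$$

**(F1)** [20, 21] Let $V\in H^1(\Omega)^d\times L^2(\Omega)$ solve the homogeneous Stokes equations, with $v|_{\partial\Omega}\in H^1(\partial\Omega)^d$. After adding a constant to $q$, the nontangential maximal function of $\Lambda V$ has $L^2(\partial\Omega)$ norm $\lesssim\|v\|_{H^1(\partial\Omega)}$. By Carleson's lemma, $\|\Lambda V\|_{L^2(\Omega,\mu)}\lesssim\|v\|_{H^1(\partial\Omega)}$.

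**(F2)** [21] The solution of (1) satisfies $\|\Lambda U\|_{H^\alpha(\Omega)}\lesssim\|f\|_{H^{\alpha-1}(\Omega)}+\|g\|_{H^\alpha(\Omega)}$.

**(F3)** [22, 23] Let $\mathcal K$ be odd, smooth away from $0$ and homogeneous of degree $1-d$, and let $\Sigma$ be a Lipschitz graph. The operators $\phi\mapsto\int_{\Sigma\setminus B(x,\epsilon)}\mathcal K(x-y)\phi(y)\,dS_y$ are bounded from $L^2(\Sigma)$ to $L^2(\mu)$, uniformly in $\epsilon$. The bound depends on $\Sigma$ only through its Lipschitz constant.

## 3. Isogeometric analysis on overlapping patches

### 3.1. Construction of the stack

Let $\Omega_0^*,\dots,\Omega_N^*$, $N\ge1$, be patches, with higher indices on top. For $i\ge1$, an open set $D_i\subset\mathbb R^d$ specifies where patch $i$ hides the patches below it. Let $s_i$ be the signed distance to $\partial D_i$, negative inside. Put $s_0=-\infty$ and $\Gamma=\bigcup_i\partial D_i$. For an *overlap parameter* $\delta>0$, define
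$$\sigma_i=\max\{s_i,-s_{i+1},\dots,-s_N\},\qquad A_i(c)=\{x\in\mathbb R^d:\sigma_i(x)<c\delta\}.$$
The visible part of patch $i$ is $\Omega\cap A_i(0)$, and $A_i(c)$ is an enlargement of it.

**Assumption 1.** The sets $D_i$ and $\Omega_i^*$ are Lipschitz, have uniformly bounded Lipschitz character, and lie in a fixed ball. For every $x\in\overline\Omega\cap A_i(8)$,
$$B(x,\delta)\cap\Omega_i^*=B(x,\delta)\cap\Omega .$$

So each patch extends $O(\delta)$ beyond its visible part and fits the wall there. Visible parts may be arbitrarily thin or have cusps, and no transversality is required.

For example, let $\partial\Omega$ be smooth. Take a Cartesian background patch and finitely many boundary charts, and let the $D_i$ be the images of slightly smaller boxes, continued across the wall and covering it. Then Assumption 1 holds for small $\delta$.

### 3.2. Local approximation spaces

Each untrimmed patch has a quasi-uniform mesh of size $\approx h$ and a pair of continuous spaces, of degree $k+1$ for the velocity and $k\ge1$ for the pressure. For an element $K$, let $\tilde K$ be the part of the patch within distance $Ch$ of $K$.

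**Assumption 2.** The following hold uniformly on each patch.

(a) The pressure and each velocity component have a basis $\{b_\beta\}$ that sums to one, with nodes $x_\beta\in\operatorname{supp}b_\beta$. The supports have diameter $\lesssim h$ and bounded overlap, and $|b_\beta|+h|\nabla b_\beta|\lesssim1$. A subset of the basis spans the velocities that vanish on $\partial\Omega_i^*$.

(b) There are dual functionals $\ell_\beta$ that are bounded combinations of point values within distance $Ch$ of $x_\beta$. The interpolant $I_i=\sum_\beta\ell_\beta(\cdot)b_\beta$ preserves zero boundary values locally. The usual local interpolation and inverse estimates hold. So does superapproximation: for discrete $v$ and smooth $\chi$,
$$\|\nabla(\chi v-I_i(\chi v))\|_K\lesssim h\|\nabla\chi\|_{L^\infty}\|\nabla v\|_{\tilde K}+h\|\nabla\chi\|_{W^{1,\infty}}\|v\|_{\tilde K}.$$

(c) There is a local operator $J_i$ of Scott–Zhang type. It preserves zero boundary velocities, is locally $L^2$-stable on pressures, and satisfies
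$$\|\Lambda(V-J_iV)\|_K\lesssim h^\alpha\big(|\Lambda V|_{\alpha,\tilde K}+\|\nabla v\|_{\tilde K}\big).\tag{3}$$

(d) The pair is inf-sup stable on $\Omega_i^*$, with velocities in $H^1_0$ and pressures taken modulo constants.

For isogeometric Taylor–Hood elements on regularly parametrized patches, (a)–(c) are standard spline approximation theory [24], and (d) is proved in [25]. Classical Taylor–Hood elements also qualify [26].

## 4. Overset discretization

### 4.1. Coupling by interpolation

On patch $i$ we keep the basis functions with node in $\overline\Omega\cap A_i(8)$, except the velocity functions that do not vanish on $\partial\Omega_i^*$. For $h\ll\delta$ they span a subspace $X_i$ of $H^1_0(\Omega)^d\times L^2(\Omega)$. Put $X_h=X_0\times\dots\times X_N$.

**Definition.** A velocity basis function of $X_i$ is *active* if its node is in $A_i(5)$. A pressure basis function is *active* if its node is in $A_i(4)$. The other basis functions are *receptors*. An *active function* is a combination of active basis functions.

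Choose cut-offs $\theta_i,\vartheta_i$ with values in $[0,1]$ and derivatives of order $n\le2$ bounded by $C\delta^{-n}$, such that
$$\theta_i=\begin{cases}1,& s_i\le-\delta,\\0,& s_i\ge\delta,\end{cases}\qquad \vartheta_i=\begin{cases}1,& s_i\le2\delta,\\0,& s_i\ge3\delta.\end{cases}$$
In particular $\theta_0=\vartheta_0=1$. For a family $Y=(Y_0,\dots,Y_N)$, with $Y_j=(y_j,q_j)$, define
$$Y_i^\downarrow=\sum_{j<i}\theta_j\prod_{j<l<i}(1-\theta_l)\,Y_j,\qquad Y_i^\uparrow=\sum_{j>i}\theta_j\prod_{i<l<j}(1-\theta_l)\,Y_j,$$
$$T_iY=\vartheta_iY_i^\uparrow+(1-\vartheta_i)Y_i^\downarrow .$$
Thus $T_i$ reads from the next patch below along the outer edge of patch $i$, and from the next patch above inside a hole. The *composite* of the family is $\bar Y=Y^\downarrow_{N+1}=\sum_j\varphi_jY_j$. The weights $\varphi_j$ form a partition of unity, and $\varphi_j=0$ outside $A_j(1)$.

The discrete problem reads as follows. Find $U_h=(U_0,\dots,U_N)\in X_h$ and $\lambda\in\mathbb R$ such that
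$$\begin{aligned}
a(U_i,V)+\lambda\int q&=F(V)&&\text{for all active }V\text{ of patch }i,\\
\ell_\beta(U_i-T_iU_h)&=0&&\text{for all receptors }\beta\text{ of patch }i,\\
\int_\Omega\bar p_h&=0.
\end{aligned}\tag{4}$$
This is a square system. The scalar $\lambda$ balances the pressure normalization, since interpolation does not conserve mass exactly. Every integral is over whole elements of one patch, and the coupling needs only point evaluations.

Call $j$ a *donor of $i$ at $x$* if the weight of $Y_j$ in $T_iY$ does not vanish identically on $B(x,\delta/4)$.

**Lemma 1.**

1. The weights of $T_i$ sum to one within distance $\delta$ of the complement of $A_i(4)$.
2. If $x\in A_i(c)$ with $c\ge2$, then $x\in A_j(c)$ for every donor $j$ of $i$ at $x$.
3. For each $x$, the patches can be ordered so that every patch is preceded by its donors at $x$.

*Proof.* At the points in statement 1, either $\vartheta_i=0$ or $\theta_m=1$ for some $m>i$. Since $\theta_0=1$, the claim follows.

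A donor satisfies $s_j(x)<5\delta/4$, which gives statement 2 for $j>i$. If $j<i$, then also $s_l(x)>-5\delta/4$ for $j<l<i$, and $s_i(x)>7\delta/4$. This gives statement 2 for $j<i$.

For statement 3, list first the patches with $s_j(x)<3\delta/2$, by decreasing index, and then the others. The first group contains all donors, and its members have only donors of higher index. ∎

### 4.2. Local stability

To a family $Y$ we associate an *energy*, a *mismatch* and an *interpolation defect*. All three are nonnegative functions on $\Omega$:
$$\begin{aligned}
e(Y)&=\sum_j\mathbf 1_{A_j(6)}\big(|\Lambda Y_j|+\delta^{-1}|y_j-\bar y|\big),\\
m(Y)&=\sum_j\mathbf 1_{\operatorname{supp}\nabla\varphi_j}\big(|\Lambda(Y_j-\bar Y)|+\delta^{-1}|y_j-\bar y|\big),\\
\tau(Y)&=\sum_j\ \sum_{\text{receptors }\beta,\ x_\beta\in A_j(7)}c_\beta\,|\ell_\beta(Y_j-T_jY)|\,\mathbf 1_{B(x_\beta,h)} .
\end{aligned}$$
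Here $c_\beta=h^{-1}$ for velocity receptors and $c_\beta=1$ for pressure receptors. Since $\sum_j\nabla\varphi_j=0$, we have $|\Lambda\bar Y|+m(Y)\lesssim e(Y)$.

Given $\eta\in L^2(\Omega)$, call $Y\in X_h$ an *$\eta$-solution* if $\tau(Y)\le\eta$ and
$$|a(Y_j,V)|\le\int\eta\,|\Lambda V|\qquad\text{for all }j\text{ and all active }V\text{ of patch }j.$$
For $x\in\Omega$, put $B_x=B(x,\delta)$ and
$$\|\phi\|_{[x]}^2=\int\Big(1+\frac{|y-x|}{\delta}\Big)^{-d-2}|\phi(y)|^2dy,\qquad \nu_x(Y)=\sup_{\psi\in H^1_0(B_x),\ \delta\|\nabla\psi\|_{B_x}\le1}\int\psi\cdot\Lambda\bar Y .$$

**Proposition 2.** For every $\epsilon>0$ there is $L_\epsilon$ with the following property. If $L_\epsilon h\le\delta\le1/L_\epsilon$, then every $\eta$-solution satisfies, for all $x\in\Omega$,
$$\|m(Y)\|_{B_x}\le\epsilon\|e(Y)\|_{[x]}+L_\epsilon\|\eta\|_{[x]},\tag{5}$$
$$\|e(Y)\|_{B_x}\le\epsilon\|e(Y)\|_{[x]}+L_\epsilon\big(\|\eta\|_{[x]}+\nu_x(Y)\big).\tag{6}$$

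The proof is in the Appendix. Estimate (5) says that the patches nearly agree. Estimate (6) says that all of them, hidden parts included, are controlled by a weak norm of the composite.

### 4.3. Weighted estimates for the dual problem

From now on, $\delta$ and $h/\delta$ are small. Define
$$\rho=\delta+\operatorname{dist}(\cdot,\Gamma),\qquad\omega=1+\delta^\alpha\rho^{-1-\alpha},\qquad S=\{x\in\Omega:\operatorname{dist}(x,\Gamma)\le2\delta\}.$$
Then $1\le\omega\lesssim\delta^{-1}$, $\omega\approx\delta^{-1}$ on $S$, and
$$\omega(x)\lesssim(1+|x-y|/\delta)^{1+\alpha}\,\omega(y).\tag{7}$$

Assign each point near $\Gamma$ to a Lipschitz chart that contains a nearest point of $\Gamma$, and collect the remaining points in one more piece. This splits $\Omega$ into boundedly many pieces. On each piece, in rotated coordinates, $\operatorname{dist}(x,\Gamma)\gtrsim|t|$, where $t=x_d-\gamma(x')$ and $\gamma$ is Lipschitz. Hence
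$$\omega(x)\lesssim\omega_0(t):=1+\delta^\alpha(\delta+|t|)^{-1-\alpha},\qquad\int_{|t|\lesssim1}\omega_0\,dt\lesssim1.\tag{8}$$
In particular $\omega\mathbf 1_\Omega\,dx$ satisfies (2), $\int_\Omega\omega\lesssim1$, and $|S|\lesssim\delta$.

Let $\psi=(\Psi,\psi_0)\in H^1(\Omega)$, with $\Psi$ matrix-valued and $\int_\Omega\psi_0=0$. Let $Z=(z,r)\in H^1_0(\Omega)^d\times L^2_0(\Omega)$ solve
$$a(V,Z)=\int\psi\cdot\Lambda V\qquad\forall\,V\in H^1_0(\Omega)^d\times L^2(\Omega).\tag{9}$$
Put $\|\psi\|_*=\|\psi\|_{1/\omega}+\delta\|\nabla\psi\|_{1/\omega}$.

**Lemma 3.** $\ \delta^{1/2}\|\Lambda Z\|+\|z\|_\omega\lesssim\|\psi\|_{1/\omega}$.

*Proof.* The energy estimate gives $\|\Lambda Z\|\lesssim\|\psi\|\lesssim\delta^{-1/2}\|\psi\|_{1/\omega}$.

For the second term, let $V$ solve (1) with a bounded force $\phi$ and $g=0$. Then $\int\phi\cdot z=a(V,Z)=\int\psi\cdot\Lambda V$. By duality it suffices to prove
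$$\|\Lambda V\|_\omega\lesssim\|\phi\|_{1/\omega}.$$
We may assume that $\phi$ is supported in one of the pieces above.

Let $V_0$ be the convolution of $\phi$ with the fundamental solution of the Stokes system. The kernel of $\phi\mapsto\Lambda V_0$ is odd and homogeneous of degree $1-d$. Let $\mu$ be the sum of $\omega\mathbf 1_\Omega\,dx$ and the surface measure on $\partial\Omega$. Slice $\phi$ along the graphs $\Sigma_t=\{x_d=\gamma(x')+t\}$. Minkowski's inequality, (F3), the Cauchy–Schwarz inequality and (8) give
$$\|\Lambda V_0\|_{L^2(\mu)}\lesssim\int\|\phi\|_{L^2(\Sigma_t)}\,dt\lesssim\Big(\int\omega_0(t)^{-1}\|\phi\|^2_{L^2(\Sigma_t)}\,dt\Big)^{1/2}\lesssim\|\phi\|_{1/\omega}.$$
Subtract from $v_0$ its mean over $\Omega$. The Poincaré and trace inequalities then give $\|v_0\|_{H^1(\partial\Omega)}\lesssim\|\phi\|_{1/\omega}$.

Now (F1), applied to $V_0-V$, gives the desired bound up to a constant in the pressure. That constant obeys the same bound, because $\int_\Omega q=0$ and $\int_\Omega\omega\lesssim1$. ∎

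**Lemma 4.** $\ \|\Lambda(\varphi_jZ-J_j(\varphi_jZ))\|_{1/\omega}\lesssim(h/\delta)^\alpha\|\psi\|_*$.

*Proof.* Cover $\Omega$ by balls $B$ whose radius $t$ is a small fixed multiple of $\rho$ at the center. We may arrange that suitable fixed dilates $B^*$ have bounded overlap and that $\rho\approx t$ on $B^*$. Put $[\psi]=\|\psi\|_{B^*}+\delta\|\nabla\psi\|_{B^*\cap\Omega}$.

Caccioppoli's inequality gives, for a constant $c$,
$$\|\nabla z\|_{3B}+\|r-c\|_{3B\cap\Omega}\lesssim\kappa:=\|\psi\|_{B^*}+t^{-1}\|z\|_{B^*}.$$
This is proved as in [27], also at a Lipschitz wall: bound $r-c$ by Nečas's inequality, test with $z$ times a squared cut-off, and absorb.

Let $\chi$ be a cut-off equal to one on $2B$ and supported in $3B$. The pair $\chi\,(z,r-c)$ solves a Stokes problem on $\Omega$ with force $-\operatorname{div}(\chi\Psi)+f'$ and divergence $-\chi\psi_0+z\cdot\nabla\chi$. Here $f'$ is supported in $3B$ and $\|f'\|\lesssim\kappa/t$. Sobolev embedding and interpolation give
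$$\|f'\|_{H^{\alpha-1}}+\|z\cdot\nabla\chi\|_{H^\alpha}\lesssim t^{-\alpha}\kappa,\qquad\|\chi\psi\|_{H^\alpha}\lesssim\delta^{-\alpha}[\psi].$$
By (F2) and $\delta\lesssim t\lesssim1$,
$$|\Lambda Z|_{\alpha,2B\cap\Omega}+\|\nabla z\|_{2B}\lesssim\delta^{-\alpha}[\psi]+t^{-1-\alpha}\|z\|_{B^*}.$$

If $\varphi_j$ is not constant on $2B$, then $t\approx\delta$. Replacing $Z$ by $\varphi_jZ$ then adds at most $C\delta^{-\alpha}(\|\Lambda Z\|_{2B}+\delta^{-1}\|z\|_{2B})$ to the right-hand side. Let $\omega_B$ be the value of $\omega$ at the center of $B$, so that $\delta^\alpha t^{-1-\alpha}\lesssim\omega_B$. By (3),
$$\|\Lambda(\varphi_jZ-J_j(\varphi_jZ))\|_B\lesssim(h/\delta)^\alpha\big([\psi]+\omega_B\|z\|_{B^*}+\|\Lambda Z\|_{2B}\big),$$
where the last term occurs only if $\omega_B\approx\delta^{-1}$. Square, divide by $\omega_B$, sum over the balls, and apply Lemma 3. ∎

**Lemma 5.** Let $(U_h,\lambda)$ be any solution of (4), and let $E_j=U-U_j$. Then $|\lambda|\lesssim\delta\|e(E)\|_\omega$. Moreover, for all $\psi\in H^1(\Omega)$,
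$$\Big|\int\psi\cdot\Lambda\bar E\Big|\lesssim\big(\|m(E)\|_\omega+(h/\delta)^\alpha\|e(E)\|_\omega\big)\|\psi\|_* .$$

*Proof.* Write $E_j=(\xi_j,\pi_j)$. For active $V$ we have
$$a(E_j,V)=\lambda\int q.\tag{10}$$
Take $V=(0,J_j\varphi_j)$ and sum over $j$. Outside $S$ we have $J_j\varphi_j=\varphi_j\in\{0,1\}$. Also $\int\operatorname{div}\bar\xi=0$. Therefore
$$|\lambda|\,(|\Omega|-C\delta)\lesssim\int_Se(E)\lesssim\delta\|e(E)\|_\omega .$$

Since $\bar\pi$ has mean zero, we may subtract from $\psi_0$ its mean. This changes $\|\psi\|_*$ by at most a constant factor. By (9) and the product rule,
$$\int\psi\cdot\Lambda\bar E=\sum_ja(E_j,\varphi_jZ)+\sum_j\int(\xi_j\otimes\nabla\varphi_j):(\nabla z-r\mathbf I)-(\nabla\xi_j-\pi_j\mathbf I):(z\otimes\nabla\varphi_j).$$
In the last sum we may replace $E_j$ by $E_j-\bar E$, because $\sum_j\nabla\varphi_j=0$. By Lemma 3, that sum is bounded by a constant times
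$$\int_Sm(E)\big(|\Lambda Z|+\delta^{-1}|z|\big)\lesssim\|m(E)\|_\omega\big(\delta^{1/2}\|\Lambda Z\|+\|z\|_\omega\big)\lesssim\|m(E)\|_\omega\|\psi\|_* .$$

The function $J_j(\varphi_jZ)$ is active. By (10) and $\int r=0$,
$$\sum_ja(E_j,\varphi_jZ)=\sum_ja\big(E_j,\varphi_jZ-J_j(\varphi_jZ)\big)+\lambda\sum_j\int\big(J_j(\varphi_jr)-\varphi_jr\big).$$
Lemma 4 and the bound on $\lambda$ complete the proof. ∎

### 4.4. Well-posedness and quasi-optimality

We write $U-W$ for the family $(U-W_j)_j$.

**Theorem 6.** Under Assumptions 1 and 2, there are constants $L$ and $C$ with the following property. If $Lh\le\delta\le1/L$, then (4) has a unique solution, and
$$\|e(U-U_h)\|_\omega+|\lambda|\le C\inf_{W\in X_h}\|e(U-W)+\tau(W)\|_\omega .\tag{11}$$
The constants are independent of $h$, of $\delta$, and of the relative position of the meshes, the interfaces and $\partial\Omega$.

*Proof.* Let $(U_h,\lambda)$ be any solution of (4), and let $W\in X_h$. Put
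$$Y=U_h-W,\qquad\mathcal E=\|e(Y)\|_\omega,\qquad\mathcal H=\|e(U-W)+\tau(W)\|_\omega .$$
Then $Y$ is an $\eta$-solution with $\eta=C(e(U-W)+\tau(W)+|\lambda|)$. By Lemma 5, $\|\eta\|_\omega\lesssim\mathcal H+\delta\mathcal E$.

Let $x$ range over a maximal $\delta$-separated subset of $\Omega$. By (7), for every $\phi\in L^2(\Omega)$,
$$\sum_x\omega(x)\|\phi\|_{B_x}^2\approx\|\phi\|_\omega^2,\qquad\sum_x\omega(x)\|\phi\|_{[x]}^2\lesssim\|\phi\|_\omega^2 .$$
Put $\mathcal M^2=\sum_x\omega(x)\nu_x(Y)^2$. Apply (6) with $\epsilon_1$ and (5) with $\epsilon_2$, and sum over $x$:
$$\mathcal E\lesssim\epsilon_1\mathcal E+L_{\epsilon_1}(\mathcal H+\delta\mathcal E+\mathcal M),\qquad\|m(Y)\|_\omega\lesssim\epsilon_2\mathcal E+L_{\epsilon_2}(\mathcal H+\delta\mathcal E).\tag{12}$$

Let $\psi_x$ attain the supremum in $\nu_x(Y)$, and put $\psi=\sum_x\omega(x)\nu_x(Y)\psi_x$. Then $\int\psi\cdot\Lambda\bar Y=\mathcal M^2$ and $\|\psi\|_*\lesssim\mathcal M$. Since $Y=(U-W)-E$, Lemma 5 yields
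$$\mathcal M\lesssim\mathcal H+\|m(Y)\|_\omega+(h/\delta)^\alpha\mathcal E .\tag{13}$$
Combining (12) and (13),
$$\mathcal E\lesssim\Big(\epsilon_1+L_{\epsilon_1}\big(\epsilon_2+L_{\epsilon_2}\delta+(h/\delta)^\alpha\big)\Big)\mathcal E+L_{\epsilon_1}L_{\epsilon_2}\mathcal H,$$
where we have taken $L_\epsilon\ge1$. Choose $\epsilon_1$ small, then $\epsilon_2$ small, and then $L$ large. This gives $\mathcal E\lesssim\mathcal H$, and (11) follows.

It remains to prove uniqueness, since the system is square. If $F=0$, then (11) with $W=0$ gives $\lambda=0$ and $U_j=0$ on $A_j(6)$. So all active coefficients vanish.

Suppose that a receptor coefficient with node $x$ is nonzero. Then some donor has a nonzero coefficient, necessarily a receptor, within distance $Ch$. Repeat this step $N+1$ times. For large $L$ we stay within $B(x,\delta/4)$, and each step moves strictly earlier in the order of Lemma 1(3). This is impossible, as there are only $N+1$ patches. ∎

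### 4.5. A priori error estimates

**Corollary 7.** Under the hypotheses of Theorem 6, let $u\in H^{k+2}(\Omega)^d$ and $p\in H^{k+1}(\Omega)$. Then
$$\|u-\bar u_h\|_{H^1(\Omega)}+\|p-\bar p_h\|\lesssim h^{k+1}\Big(\sum_{n\le k+2}\|\nabla^nu\|_\omega+\sum_{n\le k+1}\|\nabla^np\|_\omega\Big).$$
The same bound holds for $\|\Lambda(U-U_j)\|$ on the visible part of each patch. The bracket is bounded independently of $h$ and $\delta$ if these derivatives are bounded in a neighborhood of $\Gamma$ of fixed width.

*Proof.* In (11), take $W_j=I_jU$, keeping only the basis functions of $X_j$. By Lemma 1(1), at a receptor,
$$\ell_\beta(W_j-T_jW)=\ell_\beta\big((W_j-U)-T_j(W-U)\big).$$
By Lemma 1(2), for $x_\beta\in A_j(7)$ this involves only local interpolation errors in the maximum norm. The local interpolation estimates therefore bound both $e(U-W)$ and $\tau(W)$. We sum them over the elements, using that $\omega$ is constant up to a bounded factor on each $\tilde K$.

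The bound on the composite follows from $|\Lambda\bar E|\lesssim e(E)$, $\omega\ge1$ and Poincaré's inequality. The last assertion follows from $\int_\Omega\omega\lesssim1$ and the boundedness of $\omega$ away from $\Gamma$. ∎

**Remark.** Deleting the pressure from all the arguments proves Theorem 6 and Corollary 7 for the Poisson equation. The analogues of (F1) and (F2) are in [28, 29]. Where only two patches meet, (4) is then the classical overset scheme.

## 5. Two examples

### 5.1. Why the pressure is exchanged

In the strip $|x_2|<\delta$, the fields
$$w=\big(3x_1(\delta^2-x_2^2),\ x_2^3-3\delta^2x_2\big),\qquad\pi=3(x_2^2-x_1^2)$$
solve the homogeneous Stokes equations. On the edges $x_2=\pm\delta$ we have $w=(0,\mp2\delta^3)$. So two flows whose velocities agree to order $\delta^3$ on both edges of an overlap can have pressures that differ by a nonconstant function of order one. The band $A_i(5)\setminus A_i(4)$, in which the pressure is interpolated and the velocity is free, removes this degeneracy.

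### 5.2. Why the norm is weighted

Consider $-u''=f$ on $(0,1)$, with zero boundary values and linear elements. Take the patches $(0,x_+)$ and $(x_-,1)$, with $x_+-x_-=\delta=Lh$.

On each patch, the discrete solution is the nodal interpolant $I_ju$ plus an affine function. The coupling conditions force the slopes of these two affine functions to differ by
$$\delta^{-1}\big((I_1u-u)(x_+)+(I_0u-u)(x_-)\big).$$
Let $x_+$ be the midpoint of an element of patch $1$. Let $u$ be a bump of unit energy supported in that element, with $u(x_+)\approx h^{1/2}$. The slopes then differ by about $L^{-1}h^{-1/2}$, so the energy error is unbounded as $h\to0$. Hence quasi-optimality in the unweighted energy norm fails already in this case.

## 6. Conclusion

Overlapping patches can be coupled for the Stokes problem by point interpolation alone, with optimal convergence and an overlap of a fixed number of elements. Cut elements never arise, so no quadrature, stabilization or inf-sup hypothesis for them is needed, in two or in three dimensions.

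The result has limits. The constant $L$ comes from a compactness argument and is not explicit, and we report no numerical experiments. Only Dirichlet walls are treated. The pressure is exchanged over a wider band than the velocity, and we do not know whether equal bands suffice in general. Finally, Assumption 1 requires a patch that fits each piece of the wall, so a re-entrant edge formed by two crossing patches needs an additional collar patch. Explicit overlap thresholds and moving patches are natural next questions.

## Appendix. Technical proofs

Throughout the Appendix, lengths are rescaled so that $\delta=1$.

### A.1. The limit problem

Let $\Omega_\infty$ be $\mathbb R^d$ or a Lipschitz epigraph. Let each $s_i$ be identically $\pm\infty$ or the signed distance to a Lipschitz graph, in its own coordinates. In the last case $s_i$ is monotone along a cone of directions and grows at a definite rate along its axis. So its level sets are Lipschitz graphs, and each strip $\{|s_i|<c\}$ has bounded thickness in that direction. Define $A_j(c)$, $T_j$ and $\bar Y$ as before.

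**Lemma A.1.** Let $Y_j\in H^1_{\rm loc}\times L^2_{\rm loc}$ on $A_j(6)$ vanish outside $\Omega_\infty$, with $\|e(Y)\|_{[0]}<\infty$. Suppose that
$$\begin{aligned}
-\Delta y_j+\nabla q_j&=0\ \text{ in }\Omega_\infty\cap A_j(5),&\qquad y_j&=T_jy\ \text{ in }A_j(6)\setminus A_j(5),\\
\operatorname{div}y_j&=0\ \text{ in }\Omega_\infty\cap A_j(4),& q_j&=T_jq\ \text{ in }A_j(6)\setminus A_j(4).
\end{aligned}\tag{14}$$
Then $Y_j=\bar Y$ on $A_j(6)$ for all $j$, and $\bar Y$ solves the homogeneous Stokes equations in $\Omega_\infty$.

*Proof.* Extend $Y_j$ by $T_jY$ outside $A_j(6)$, recursively along the order of Lemma 1(3).

At a point with $s_n\le-5$, every $j<n$ satisfies $y_j=T_jy$. The weights sum to one and involve only indices $\le n$. Induction along the order gives
$$y_j=y_n\ \text{ on }\{s_n\le-5\},\qquad\text{and likewise}\qquad q_j=q_n\ \text{ on }\{s_n\le-4\},\qquad j<n.\tag{15}$$

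We prove $Y_0=\dots=Y_i$ by induction on $i$. Assume this for $i-1$, and put
$$(w,\pi)=Y_i-Y_i^\downarrow,\qquad O(c)=\{|s_i|<c\}\cap\bigcap_{n>i}\{s_n>-c\}.$$
By (14) and (15), $w=0$ outside $O(5)$ and $\pi=0$ outside $O(4)$.

The set $O(c)$ lies in $A_i(c)$. It is also covered by the $A_j(c)$ with $j<i$: take the largest $j<i$ with $s_j<0$. By the induction hypothesis, $w$ is therefore locally $H^1$ on $O(6)$, and hence on $\mathbb R^d$. Moreover,
$$-\Delta w+\nabla\pi=0\ \text{ in }O:=\Omega_\infty\cap O(5),\qquad\pi\operatorname{div}w=0\ \text{ a.e.}$$
The complement of $O$ is a finite union of Lipschitz epigraphs. Hardy's inequality for each of them shows that every $H^1$ function vanishing outside $O$ belongs to $H^1_0(O)$.

Let $\zeta=e^{-\kappa|x|}$, with $\kappa>0$ small. Then $\zeta w$, $\zeta\nabla w$ and $\zeta\pi$ are square integrable. All norms below are over $\mathbb R^d$. Poincaré's inequality across the strip gives $\|\zeta w\|\lesssim\|\zeta\nabla w\|$.

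Next we construct $v\in H^1_0(O)^d$ with
$$\operatorname{div}v=\zeta\pi\ \text{ on }O(4),\qquad\|v\|_{H^1}\lesssim\|\zeta\pi\| .$$
Split $\zeta\pi$ over unit cubes. Each piece is supported in a subdomain of $\Omega_\infty$ of bounded diameter that is star-shaped with respect to a large ball. Most of that ball lies outside the strip $\{|s_i|<5\}$. Cancel the mean of the piece there, and apply Bogovskii's operator on the subdomain. Sum the results, and multiply by a Lipschitz cut-off that equals one on $O(4)$ and zero outside $O(5)$.

Testing the momentum equation with $\zeta v$ gives $\|\zeta\pi\|\lesssim\|\zeta\nabla w\|+\kappa\|\zeta\pi\|$. Testing it with $\zeta^2w$ gives
$$\|\zeta\nabla w\|^2\lesssim\kappa\big(\|\zeta\nabla w\|+\|\zeta\pi\|\big)\|\zeta w\| .$$
For small $\kappa$ we conclude that $w=0$ and $\pi=0$. This completes the induction. The last assertion holds because the sets $A_j(4)$ cover $\mathbb R^d$. ∎

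### A.2. Proof of Proposition 2

Suppose that the proposition fails for some $\epsilon$. Then one of (5) and (6) fails along a sequence of configurations with $L_\epsilon=n\to\infty$. Translate $x$ to the origin, rescale lengths and velocities so that $\delta=1$, and normalize $\|e(Y^n)\|_{[0]}=1$. The rescaled mesh size $h_n$ tends to zero. The left-hand sides of (5) and (6) are bounded, so $\|\eta^n\|_{[0]}\to0$. If it is (6) that fails, then also $\nu_0(Y^n)\to0$.

**Step 1: weak limits.** The original overlap parameters tend to zero. Along a subsequence, the rescaled domains and signed distances therefore converge locally to a configuration as in A.1. The cut-offs converge in $C^1_{\rm loc}$. From now on, $A_j(c)$ and $\sigma_j$ refer to the limit. The order of Lemma 1(3) at a point of the limit is valid in a fixed neighborhood of that point for all large $n$.

If $\Omega_\infty=\mathbb R^d$, subtract the mean of $\bar y^n$ over the unit ball from all velocities. By Lemma 1(1), this does not affect the equations on compact subsets of $A_j(7)$. Otherwise, use Friedrichs's inequality at the wall. In both cases $\bar y^n$ is locally bounded in $H^1$.

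Along a further subsequence, $Y_j^n\rightharpoonup Y_j$ in $H^1\times L^2$ on compact subsets of $A_j(6)$. The limits vanish outside $\Omega_\infty$, and $\|e(Y)\|_{[0]}<\infty$. Testing with interpolants of smooth functions gives the two differential equations in (14).

Let $\phi$ be one of the weights in $T_j$, and let $(v,q)$ be a discrete pair on the corresponding donor patch. The mesh sizes are comparable, so the inverse estimates bound point values and local oscillations by local $L^2$ norms. This gives
$$\|I_j(\phi v)\|_{H^1(K)}+h_n^{-1}\|\phi v-I_j(\phi v)\|_K\lesssim\|v\|_{H^1(\tilde K)},\qquad\|I_j(\phi q)\|_K\lesssim\|q\|_{\tilde K}.\tag{16}$$
Together with $\tau(Y^n)\to0$, this gives the velocity constraint in (14).

**Step 2: a criterion for strong convergence.** Let $B\subset A_j(6)$ be a ball of radius at most $1/4$. Suppose that $R^n=(w^n,r^n)$ satisfies the following conditions:

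- on $B$, it is an active function of patch $j$;
- it converges weakly to zero in $H^1(B)\times L^2(B)$;
- $a(R^n,V^n)\to0$ for every bounded sequence of active $V^n$ supported in $B$.

We claim that $R^n\to0$ strongly on compact subsets of $B$.

For $\chi\in C_c^\infty(B)$, let $\chi\odot w$ be obtained by multiplying each coefficient of $w$ by $\chi(x_\beta)$. This operation preserves activity. By Assumption 2(a),(b) and Rellich's theorem,
$$\|\nabla(\chi\odot w^n)-\chi\nabla w^n\|_B\lesssim\|w^n\|_B\to0,\qquad\|\chi\odot r^n-\chi r^n\|_B\lesssim h_n\|r^n\|_B\to0,$$
with constants depending on $\chi$. Testing with $(\chi^2\odot w^n,-\chi^2\odot r^n)$ gives $\|\chi\nabla w^n\|_B\to0$.

We turn to the pressure. If no active pressure function meets $B$, then $r^n=0$ on $B$. Otherwise all velocity functions of $X_j$ that meet $B$ are active.

In that case, put $\tilde r^n=\chi\odot r^n$. Its support is a vanishing fraction of the patch. Hence Assumption 2(d) provides a discrete $v^n$, vanishing on the boundary of the patch, with
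$$\int\tilde r^n\operatorname{div}v^n\ge\tfrac12\|\tilde r^n\|_B^2,\qquad\|\nabla v^n\|_B\lesssim\|\tilde r^n\|_B .$$
If $B$ lies in the domain, subtract from $v^n$ its mean over $B$. If not, use Friedrichs's inequality at the wall. In either case $v^n$ is bounded in $H^1(B)$.

Test with $(I_j(\chi v^n),0)$, which is active. By superapproximation and the strong convergence of $\nabla w^n$, we get $\int r^n\operatorname{div}(\chi v^n)\to0$. Also $\int r^n\,\nabla\chi\cdot v^n\to0$, since $v^n$ is precompact in $L^2(B)$. Therefore $\|\tilde r^n\|_B\to0$, which proves the claim.

**Step 3: strong convergence in $A_j(4)$.** Let $B\Subset A_j(4)$ be a small ball. Choose active functions $G^n$ that converge strongly to $Y_j$ on $B$. They exist by the density of smooth functions with compact support in $\Omega_\infty$, interpolation, and a diagonal argument.

Every weak limit of bounded active test functions supported in $B$ is admissible in the limit equations. Hence $a(G^n,V^n)\to0$ for such test functions. Step 2, applied to $Y_j^n-G^n$, shows that $Y_j^n\to Y_j$ strongly on compact subsets of $A_j(4)$, up to the wall.

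**Step 4: the pressure constraint.** Let $x\in\Omega_\infty$ avoid the null set $\bigcup_l\{\sigma_l=4\}$. We show, by induction along the order at $x$, that $q_j^n$ converges strongly near $x$ whenever $x\in A_j(6)$.

If $\sigma_j(x)<4$, this is Step 3. If $\sigma_j(x)>4$, then $q_j^n-I_jT_jq^n\to0$ near $x$. The donor pressures converge strongly there, by Lemma 1(2) and the induction hypothesis. Approximate their limits by smooth functions and apply (16) to the differences from their interpolants. This gives $q_j^n\to T_jq$ near $x$.

Thus all of (14) holds, and Lemma A.1 gives $Y_j=\bar Y$ on $A_j(6)$.

**Step 5: the contradiction.** The supports of the weights $\varphi_j$ lie in the region of strong convergence from Step 3. Hence $\|m(Y^n)\|_{B(0,1)}\to0$, so (5) cannot fail along the sequence.

Suppose that (6) fails. Then $\nu_0(Y^n)\to0$, so $\Lambda\bar Y=0$ on $B(0,1)\cap\Omega_\infty$. Solutions of the homogeneous Stokes equations are analytic and $\Omega_\infty$ is connected, so $\Lambda\bar Y=0$ everywhere. The wall condition, or the normalization of Step 1, then gives $\bar Y=0$.

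Fix a point $x$. We show, by induction along the order at $x$, that $Y_j^n\to0$ strongly near $x$ whenever $x\in A_j(7)$. Near $x$, define
$$G^n=I_jT_jY^n+\sum_{\text{receptors }\beta}\ell_\beta(Y_j^n-T_jY^n)\,b_\beta .$$
It has the same receptor coefficients as $Y_j^n$. It tends to zero strongly, by Lemma 1(2), the induction hypothesis, (16) and $\tau(Y^n)\to0$. If $\sigma_j(x)>5$, then $Y_j^n=G^n$ near $x$. If $\sigma_j(x)\le5$, apply Step 2 to $Y_j^n-G^n$.

A finite covering now gives $\|e(Y^n)\|_{B(0,1)}\to0$. This contradicts $\|e(Y^n)\|_{B(0,1)}>\epsilon$. ∎
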